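\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
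\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\HH}{H}
\newcommand{\kk}{\mathbf k}
\newcommand{\kb}{\overline{\mathbf k}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cyc}{\mathrm C}
\newcommand{\Sym}{\mathrm S}

\title{The L\"uroth problem for surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that L\"uroth's theorem holds in two variables over a field $\kk$ if and only if $\kk$ has characteristic zero and every proper finite extension of $\kk$ has odd degree at least~$7$. In characteristic zero, we also solve the corresponding problem for fields of invariants of finite groups.
\end{abstract}

\maketitle
\tableofcontents

\section{The L\"uroth problem: an overview of earlier results}

\subsection{Subfields of $\kk(x,y)$}
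Consider the birational involution
\[
\iota\colon (x,y)\mapsto\left(-x,\ \frac{(x^2+1)(x^2+4)(x^2+9)}{y}\right).
\]
Is its field of invariants \emph{rational}, that is, purely transcendental over the constants? Over $\QQ(i)$ it is. Indeed, the function
\[
z=\frac{y}{i(x+i)(x+2i)(x+3i)}
\]
is sent by $\iota$ to $1/z$, so the invariants are generated by $x^2$ and $x(z-1)/(z+1)$. Over $\QQ$ or $\RR$ it is not, and it does not become rational after adjoining further variables; see the proof of Proposition~\ref{prop: even}. Enlarging the ground field has destroyed one non-rational subfield. We are interested in how large the ground field must be in order to destroy all of them.

In one variable there is nothing to destroy: by L\"uroth's theorem \cite{Lur}, every field between $\kk$ and $\kk(x)$ is rational, whatever $\kk$ is. G.~Castelnuovo \cite{Cas} proved the same for the subfields of $\CC(x,y)$, and his theorem holds over every algebraically closed field of characteristic zero. It fails in positive characteristic because of inseparable extensions \cite{Zar,Shi}, and B.~Segre \cite{Seg} discovered that it fails over $\QQ$ and $\RR$. In three variables, counterexamples over $\CC$ were found in \cite{IM,CG,AM}. One of them, the Fermat cubic threefold, is unirational over $\QQ$, and so serves for every field of characteristic zero. Thus two is the only number of variables in which the validity of L\"uroth's theorem depends on the ground field.

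\begin{question}\label{q: Luroth}
For which fields $\kk$ is every field $K$ with $\kk\subset K\subset\kk(x,y)$ rational over~$\kk$?
\end{question}

Let $\Cr_2(\kk)$ be the plane Cremona group, i.e.\ the group of $\kk$-automorphisms of $\kk(x,y)$. Requiring $\kk(x,y)/K$ to be Galois, we get a variant in the spirit of Noether's problem.

\begin{question}\label{q: Noether}
For which fields $\kk$ is $\kk(x,y)^G$ rational for every finite subgroup $G\subset\Cr_2(\kk)$?
\end{question}

As far as we know, neither class of fields has been determined. We answer the first question for all fields, and the second one for all perfect fields of characteristic different from~$3$. Let us first review the tools that are available.

\subsection{Manin's invariant}
The birational theory of geometrically rational surfaces over a perfect field $\kk$ is due to Yu.~Manin \cite{Man66,Man86} and V.~Iskovskikh \cite{Isk79,Isk96}. It provides a rationality criterion, and also an obstruction to \emph{stable rationality} of a surface $S$, that is, to rationality of $S\times\PP^n$ for some $n$. Write $\overline S$ for the base change of $S$ to an algebraic closure~$\kb$, and $\Gamma_L=\Gal(\kb/L)$ for $\kk\subset L\subset\kb$.

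\begin{theorem}[{\cite{Man66,Man86}, see also \cite[Theorem 1.1]{CT}}]\label{thm: Manin}
Let $S$ be a smooth projective geometrically rational surface over a perfect field $\kk$. If $S$ is stably rational, then $\HH^1(\Gamma_L,\Pic\overline S)=0$ for every finite extension $L/\kk$.
\end{theorem}

There is no comparable criterion for unirationality. So, to disprove L\"uroth's theorem over a given field, one has to construct a non-rational surface together with a parametrization, using only the extensions that this field happens to have. For geometrically rational threefolds, O.~Benoist and O.~Wittenberg \cite{BW} did this over every field with a separable quadratic extension.

\subsection{Quotients and Jacobians}
One source of parametrizations is given by finite quotients of rational surfaces, which were studied in characteristic zero by A.~Trepalin. He proved that $\PP^2/G$ is rational for every finite $G\subset\PGL_3(\kk)$ \cite{Tre14}. On the other hand, if $\kk$ contains a non-square, then the quotients of rational surfaces by involutions are birationally unbounded \cite{TreCB}. He also found, over suitable fields, rational cubic surfaces with a non-rational quotient by a group of order~$3$ \cite{TreCubic}. Finally, he showed that a minimal del Pezzo surface of degree~$1$ is never birational to a non-trivial quotient of a geometrically rational surface~\cite{Tre19}.

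Del Pezzo surfaces of degree~$1$ cannot be avoided in Question~\ref{q: Luroth}. If, say, $\Gamma_\kk\simeq\ZZ_5$, then those of Picard rank~$1$ are the only possible counterexamples (Proposition~\ref{prop: odd dP}), and for a long time no such surface was known to be unirational over any field. Examples were recently obtained by I.~Cheltsov, K.~Loginov, D.~Orlov and Yu.~Prokhorov \cite{CLOP}, who take the Jacobian of an anticanonical pencil on a del Pezzo surface of higher degree; see also \cite{Mas} for a description by Galois descent when this degree is~$2$. We use their construction in Section~\ref{subsec: degree 1}, where we show that a suitable pencil can be built from nothing more than one cyclic extension of degree~$5$.

\subsection{Classification of the ground fields}
It turns out that both answers can be read off from the characteristic of $\kk$ and the degrees of its finite extensions. We write $\Cyc_n$ for the cyclic group of order~$n$.

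\begin{maintheorem}
Let $\kk$ be a field.
\begin{enumerate}
\item Every field $K$ with $\kk\subset K\subset\kk(x,y)$ is rational over $\kk$ if and only if $\Char\kk=0$ and $\kk$ has no extension of even degree, of degree $3$, or of degree $5$.
\item Let $\Char\kk=0$. The field $\kk(x,y)^G$ is rational over $\kk$ for every finite subgroup $G\subset\Cr_2(\kk)$ if and only if $\kk$ has no extension of even degree or of degree~$3$.
\end{enumerate}
When the condition in {\rm(1)} fails, $\kk(x,y)$ contains a field $K=\kk(S)$ which is not even stably rational, as described in the following table.
\end{maintheorem}

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|>{\raggedright\arraybackslash}p{4.4cm}|>{\raggedright\arraybackslash}p{3.9cm}|>{\raggedright\arraybackslash}p{3cm}|l|}
\hline
Field $\kk$ & Surface $S$ & $\kk(x,y)/K$ & Reference\\ \hline
\multicolumn{4}{|c|}{Characteristic $p>0$}\\ \hline
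any & a smooth surface of degree $p^2+1$ in $\PP^3$ & inseparable & Proposition \ref{prop: char p}\\ \hline
\multicolumn{4}{|c|}{Characteristic $0$}\\ \hline
has an extension of even degree & a conic bundle $u^2-tv^2=f(t)$ & Galois, group $\Cyc_2$ & Proposition \ref{prop: even}\\ \hline
has one of degree $3$, but none of even degree & a diagonal cubic surface & Galois, group $\Cyc_3$ & Proposition \ref{prop: cubic}\\ \hline
has one of degree $5$, but none of even degree or of degree $3$ & a del Pezzo surface of degree $1$ & degree $25$, not~Galois & Proposition \ref{prop: Jacobian}\\ \hline
\end{tabular}
\end{center}
\medskip

The first row is due to T.~Shioda \cite{Shi}. It disappears if one considers only geometrically rational surfaces, and then the criterion is the same in every characteristic.

\begin{theorem}\label{thm: perfect}
For a perfect field $\kk$, the following are equivalent:
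\begin{enumerate}
\item every geometrically rational surface over $\kk$ is rational;
\item every unirational, geometrically rational surface over $\kk$ is stably rational;
\item $\kk$ has no extension of even degree, of degree $3$, or of degree $5$.
\end{enumerate}
If $\Char\kk\ne3,5$, they are also equivalent to
\begin{enumerate}
\item[(4)] every separably unirational surface over $\kk$ is rational.
\end{enumerate}
\end{theorem}

\begin{example}
For a prime $\ell$, the field $\kk=\bigcup_{\ell\nmid n}\CC((t^{1/n}))$ has absolute Galois group~$\ZZ_\ell$. If $\ell\leqslant3$, some field of invariants $\kk(x,y)^G$ is not rational. If $\ell=5$, all fields of invariants of finite groups are rational, and yet L\"uroth's theorem fails in two variables. If $\ell\geqslant7$, it holds.
\end{example}

Here is the plan. Section~\ref{sec: surfaces} translates the problem into geometry and disposes of inseparable extensions. Section~\ref{sec: groups} contains two lemmas on finite groups, the first of which explains where the primes $3$ and $5$ come from. Conic bundles are treated in Section~\ref{sec: conic}, and del Pezzo surfaces in Section~\ref{sec: dP}, which ends with the proof of Theorem~\ref{thm: perfect}. In Section~\ref{sec: invariants} we study fields of invariants and complete the proof of the Main Theorem.

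\section{Geometrically rational surfaces}\label{sec: surfaces}

\subsection{From fields to surfaces}\label{subsec: fields}
Let $\kk\subset K\subset\kk(x,y)$. Then $K$ is finitely generated over~$\kk$. If its transcendence degree is $0$, then $K=\kk$. If it is $1$, then $K$ is rational by the theorem of Gordan and Igusa \cite{Igu}. Otherwise $K$ is the function field of a unirational surface, and for perfect $\kk$ this surface may be taken smooth and projective.

\begin{theorem}[Castelnuovo \cite{Cas}, Zariski \cite{Zar}]\label{thm: CZ}
A separably unirational surface over an algebraically closed field is rational.
\end{theorem}

Separability cannot be dropped over any field of positive characteristic. We recall Shioda's example, written so that the parametrization is defined over the prime field.

\begin{proposition}[{\cite{Shi}}]\label{prop: char p}
Let $\Char\kk=p>0$ and $q=p^2$. The surface $S\subset\PP^3$ given by
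\[
x_0^qx_1+x_0x_1^q=x_2^qx_3+x_2x_3^q
\]
is unirational over $\kk$, but not stably rational.
\end{proposition}
\begin{proof}
The surface is smooth of degree at least $5$. So it carries a non-zero regular $2$-form and is not stably rational. For independent variables $s,w$, put
\[
v=\frac{w^q+w}{s^{q^2}-s},\qquad u=w+sv.
\]
Then $u+u^q=s^qv^q+s^{q^2}v$, which says that $[1:u:v:s^q]\in S$. As $\kk(s,w)$ is purely inseparable over $\kk(u,v,s^q)$, this defines a dominant map to $S$.
\end{proof}

\begin{convention}
From here until the proof of the Main Theorem, $\kk$ is perfect. Surfaces are smooth, projective and geometrically integral unless stated otherwise. The words rational, unirational and stably rational refer to the field $\kk$.
\end{convention}

\subsection{Minimal models}
A finite group $G\subset\Cr_2(\kk)$ acts biregularly on some rational surface: normalize a projective model of $\kk(x,y)^G$ in $\kk(x,y)$, and take the minimal resolution. We use the following two classical results. In the first one, $G$ may be trivial.

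\begin{theorem}[{\cite[Theorem 1]{Isk79}, \cite{DI}}]\label{thm: MMP}
Let $X$ be a geometrically rational surface and $G\subset\Aut(X)$ a finite group. There is a $G$-equivariant birational morphism $X\to X'$ such that either
\begin{enumerate}
\item[(i)] $X'$ is a del Pezzo surface with $\rk\Pic(X')^G=1$, or
\item[(ii)] $X'$ is a $G$-equivariant conic bundle over a curve, with smooth generic fibre.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S4]{Isk96}, \cite{SD}}]\label{thm: criterion}
A geometrically rational surface $S$ with $K_S^2\geqslant5$ and $S(\kk)\ne\varnothing$ is rational. A del Pezzo surface of degree $5$ always has a $\kk$-point.
\end{theorem}

\subsection{Odd fields}

\begin{definition}
A perfect field is \emph{odd} if all its finite extensions have odd degree.
\end{definition}

\begin{lemma}\label{lem: odd}
Let $\kk$ be odd. Then $\kk$ is infinite, every smooth conic over $\kk$ has a $\kk$-point, and every extension of $\kk$ of degree $3$ or $5$ is cyclic.
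\end{lemma}
\begin{proof}
A finite field has a quadratic extension, and a conic has a closed point of degree at most~$2$. For $\ell\in\{3,5\}$, a transitive subgroup of odd order in the symmetric group $\Sym_\ell$ is cyclic of order $\ell$, because $\Sym_5$ has no subgroup of order $15$.
\end{proof}

\textbf{Summary.} We have three tasks:
\begin{enumerate}
\item[---] to find which surfaces can be non-rational over an odd field without cubic extensions;
\item[---] to produce a unirational, geometrically rational counterexample from an extension of even degree, of degree $3$, or of degree $5$;
\item[---] to decide when a counterexample can be a finite quotient of a rational surface.
\end{enumerate}

\section{Group theory}\label{sec: groups}

Let $\zeta_n$ denote a primitive complex $n$-th root of unity.

\subsection{Groups of odd order}

\begin{lemma}\label{lem: odd groups}
Let $\Gamma$ be a finite group of odd order with no quotient of order $3$. Let $V$ be a representation of $\Gamma$ over $\QQ$ with $\dim V\leqslant8$ and $V^\Gamma=0$. Then each irreducible summand of $V$ is of the form $\QQ(\zeta_n)$ with $n\in\{5,7\}$, where $\Gamma$ acts through a surjection onto~$\langle\zeta_n\rangle$.
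\end{lemma}
\begin{proof}
Let $U$ be an irreducible summand of $V\otimes\CC$. Its dimension divides $|\Gamma|$, so it is odd. By a theorem of Burnside, a non-trivial irreducible representation of a group of odd order is not self-dual. Hence $V\otimes\CC$ contains $U\oplus U^*$, and $\dim U\in\{1,3\}$.

Suppose that $\dim U=3$. The finite primitive subgroups of $\PGL_3(\CC)$ have orders $36$, $60$, $72$, $168$, $216$ and $360$ \cite{Bli}, all of which are even. So $U$ is imprimitive, i.e.\ it is a direct sum of three lines permuted transitively by $\Gamma$. This gives a surjection $\Gamma\to\Cyc_3$, a contradiction.

Thus $U$ is a character, whose order $n>1$ is prime to $6$. All its $\varphi(n)$ Galois conjugates occur in $V\otimes\CC$. Therefore $\varphi(n)\leqslant8$, and $n\in\{5,7\}$.
\end{proof}

\subsection{Lattices with negative trace}

\begin{lemma}\label{lem: trace}
Let $\sigma$ be an automorphism of prime order $\ell$ of a lattice $\Lambda$. If the trace of $\sigma$ is negative, then $\HH^1(\langle\sigma\rangle,\Lambda)\ne0$.
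\end{lemma}
\begin{proof}
Write $\Lambda\otimes\QQ\simeq\QQ^a\oplus\QQ(\zeta_\ell)^b$, so that the trace is $a-b$. The Herbrand quotient $|\widehat{\HH}{}^0|/|\HH^1|$ depends only on $\Lambda\otimes\QQ$, and so equals $\ell^{a-b}<1$.
\end{proof}

\section{Conic bundles}\label{sec: conic}

Conic bundles account exactly for the prime $2$: they give counterexamples if and only if the ground field is not odd.

\begin{proposition}\label{prop: odd conic}
Let $\kk$ be odd, and let $S$ be a geometrically rational surface with a morphism $\pi\colon S\to B$ to a smooth curve whose generic fibre is a smooth conic. Then $S$ is rational.
\end{proposition}
\begin{proof}
Contract Galois orbits of pairwise disjoint $(-1)$-curves in the geometric fibres until none is left. Suppose that a singular geometric fibre $F$ remains. It contains a $(-1)$-curve $A$, which must meet one of its conjugates $A'\ne A$. Then $A'\subset F$ and $(A+A')^2\geqslant0$, so $F=A+A'$ by Zariski's lemma and the equality $K_S\cdot F=-2$. Hence the stabilizer of $A$ in $\Gamma_\kk$ has index $2$ in the stabilizer of $F$. This is impossible over an odd field.

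So all fibres are smooth. The curve $B$ has genus $0$, and $K_S^2=8$. By Lemma~\ref{lem: odd}, $B$ has a $\kk$-point, and so does the fibre over it. Now apply Theorem~\ref{thm: criterion}.
\end{proof}

A field which is not odd need not have a quadratic extension; an example is the field of complex numbers constructible by ruler and compass. We therefore place the singular fibres over closed points of higher degree.

\begin{proposition}\label{prop: even}
If $\kk$ has an extension of even degree, then there is an involution $\iota\in\Cr_2(\kk)$ whose field of invariants is not stably rational.
\end{proposition}
\begin{proof}
Some finite Galois extension $M/\kk$ has even degree, and hence has a subfield $L\supset\kk$ with $[M:L]=2$. We may assume that $|L|\geqslant8$, since a finite field has extensions of all degrees. Put
\[
Q_t(u,v)=\begin{cases}u^2-tv^2&\text{if }\Char\kk\ne2,\\ u^2+uv+tv^2&\text{if }\Char\kk=2.\end{cases}
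\]
Choose $\theta\in L$ such that $M$ is the splitting field of $Q_\theta$ over $L$. We may replace $\theta$ by $\theta c^2$ with $c\in L^*$ in the first case, and by $\theta+c^2+c$ with $c\in L$ in the second. So there are three distinct elements $\theta_1,\theta_2,\theta_3\in L$ with this property. Let $f\in\kk[t]$ be a separable polynomial vanishing at all three, and consider
\[
Q_t(u,v)=f(t)w^2\quad\text{in }\PP^2\times\mathbb A^1.
\]
Over the open set of $\mathbb A^1$ where $Q_t$ is non-degenerate, this is a smooth surface, because the roots of $f$ are simple. Complete it to a smooth projective surface $S$ with a morphism to~$\PP^1$. The generic fibre is a smooth conic. The fibre over $\theta_i$ is a sum $A_i+A_i'$ of two $(-1)$-curves, which are defined over $M$ and conjugate over $L$. Let $F$ be the class of a fibre.

The class $A_1-A_2\in\Pic\overline S$ is fixed by $\Gamma_M$, and the other elements of $\Gamma_L$ send it to $A_1'-A_2'=-(A_1-A_2)$. Therefore the function $\Gamma_L\to\Pic\overline S$ equal to $0$ on $\Gamma_M$ and to $A_1-A_2$ elsewhere is a cocycle. If it were a coboundary, we would have $\gamma D-D=A_1-A_2$ for some $D\in\Pic\overline S$ and $\gamma\in\Gamma_L\setminus\Gamma_M$. Intersecting with $A_1$ and with $A_3$ gives
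\[
D\cdot A_1'-D\cdot A_1=-1,\qquad D\cdot A_3'-D\cdot A_3=0.
\]
The first equality makes $D\cdot F$ odd, and the second makes it even. Thus $\HH^1(\Gamma_L,\Pic\overline S)\ne0$, and $S$ is not stably rational by Theorem~\ref{thm: Manin}.

Finally, adjoin to $\kk(S)$ a root $x$ of $x^2=t$, respectively of $x^2+x=t$, and let $x'$ be the other root. This is a separable quadratic extension, as $\kk(t)$ is algebraically closed in $\kk(S)$. Setting $w=1$, we have $(u+xv)(u+x'v)=f(t)$. So both factors, and hence $u$ and $v$, are rational functions of $x$ and $y=u+xv$. Thus $\kk(S)(x)=\kk(x,y)$, and $\kk(S)$ is the field of invariants of $\iota\colon(x,y)\mapsto(x',f(t)/y)$.
\end{proof}

\section{Del Pezzo surfaces}\label{sec: dP}

\subsection{Odd fields without cubic extensions}

\begin{proposition}\label{prop: odd dP}
Let $\kk$ be an odd field with no extension of degree $3$, and let $Y$ be a geometrically rational surface which is not rational. Then there is a birational morphism from $Y$ to a del Pezzo surface of degree $1$ and Picard rank $1$. Moreover, $\kk$ has an extension of degree $5$.
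\end{proposition}
\begin{proof}
By Theorem~\ref{thm: MMP} and Proposition~\ref{prop: odd conic}, there is a birational morphism $Y\to S$ to a del Pezzo surface of Picard rank $1$. Let $d=K_S^2$. If $d=9$, then $S$ is a non-trivial Severi--Brauer surface, and the corresponding division algebra contains a cubic extension of $\kk$. So $d\leqslant8$.

Let $V$ be the orthogonal complement of $K_S$ in $\Pic(\overline S)\otimes\QQ$, and let $\Gamma$ be the image of $\Gamma_\kk$ in its automorphism group. Then $\dim V=9-d$ and $V^\Gamma=0$, so Lemma~\ref{lem: odd groups} applies. If $\QQ(\zeta_7)$ occurs in $V$, then $\dim V=6$ and $S$ is a cubic surface. But then $\Gamma$ lies in the Weyl group of type $E_6$, whose order $2^7\cdot3^4\cdot5$ is prime to $7$. Hence all summands of $V$ have the form $\QQ(\zeta_5)$. In particular, $\Gamma$ surjects onto $\Cyc_5$, and $d\in\{5,1\}$. Theorem~\ref{thm: criterion} excludes $d=5$.
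\end{proof}

\subsection{Degree 3}
The non-rational cubic surface below is classical \cite{Man86}, and the quotient map is of the type studied in \cite{TreCubic}. What matters for us is that a single non-cube suffices to make the covering surface rational and the quotient non-rational.

\begin{proposition}\label{prop: cubic}
Suppose that $\kk$ contains a primitive cube root of unity $\omega$ and an element $a$ which is not a cube. Let $X\subset\PP^3$ be the smooth cubic surface
\[
x_0^3+ax_1^3=a(x_2^3+ax_3^3),
\]
and let $G\simeq\Cyc_3$ be generated by $[x_0:x_1:x_2:x_3]\mapsto[x_0:x_1:\omega x_2:\omega^2x_3]$. Then $X$ is rational, and $\kk(X)^G$ is not stably rational.
\end{proposition}
\begin{proof}
Let $L=\kk(\alpha)$ with $\alpha^3=a$, and let $T$ be the torus of elements of norm $1$ in $L$. As $L/\kk$ is cyclic, Hilbert's Theorem 90 identifies $T$ with an open subset of $\PP(L)\simeq\PP^2$. Put $\xi=x_0+\alpha x_1$ and $\eta=x_2+\alpha x_3$. The equation of $X$ says that $\xi$ and $\alpha\eta$ have the same norm, so $\xi/(\alpha\eta)$ defines a rational map $X\dashrightarrow T$.

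Let $K=\kk(T)$, and view the generic point of $T$ as an element $z$ of the cubic field $K(\alpha)$. The planes $K+K\alpha$ and $\alpha z(K+K\alpha)$ in this three-dimensional space have a non-zero common vector $\xi=\alpha z\eta$. This gives a rational section of $X\dashrightarrow T$. Both varieties are irreducible surfaces, so the map is birational, and $X$ is rational.

The expressions $u=x_2^2/x_3$ and $v=ax_3^2/x_2$ are $G$-invariant, and they define a rational map from $X$ to the cubic surface
\[
S=\{x_0^3+ax_1^3=uv(u+v)\}\subset\PP^3.
\]
For $w=x_2/x_3$ we have $w^3=au/v$, $x_2=u/w$ and $x_3=u/w^2$. So this map is dominant of degree at most $3$, and $\kk(S)=\kk(X)^G$. The identity
\[
(\omega-\omega^2)^3\,uv(u+v)=(u-\omega v)^3-(u-\omega^2v)^3
\]
shows that $S$ is isomorphic to $\{y_0^3+y_1^3+y_2^3+ay_3^3=0\}$. This is the twist, by $L/\kk$, of the Fermat cubic $\Phi$ with respect to the automorphism $h\colon y_3\mapsto\omega y_3$. The $27$ lines of $\Phi$ are defined over $\kk$. Hence $\Gamma_\kk$ acts on $\Pic\overline S$ through $\Gal(L/\kk)$, and a generator acts as $h$ does on $\Pic\overline\Phi$. Since $\Phi/\langle h\rangle\simeq\PP^2$, the invariants of $h$ in this lattice of rank $7$ have rank $1$. So its trace is $1-3=-2$. By Lemma~\ref{lem: trace} and injectivity of inflation, $\HH^1(\Gamma_\kk,\Pic\overline S)\ne0$, and Theorem~\ref{thm: Manin} applies.
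\end{proof}

\subsection{Degree 1}\label{subsec: degree 1}
We now carry out the Jacobian construction of \cite{CLOP}. The field $\kk$ may have very few extensions, so we cannot count on a general pencil having an irreducible base locus. Instead we prescribe the base locus on a nodal curve, where the admissible choices form a torus. The case $\ell=3$ below is needed only in characteristic~$3$.

\begin{lemma}\label{lem: pencil}
Let $\kk$ be infinite, and let $L/\kk$ be a cyclic extension of degree $\ell\in\{3,5\}$. There is a rational surface $Y$ with a genus one fibration $Y\to\PP^1$, with fibre class $F=-K_Y$, such that
\begin{enumerate}
\item all geometric fibres are integral, and the generic fibre is smooth;
\item there is a section over $\kb$;
\item $\{D\cdot F: D\in\Pic Y\}=\ell\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subset\PP^2$ be the nodal cubic $x_0x_1x_2=x_0^3-x_1^3$. Identify its smooth locus with $\mathbb G_m$ by $t\mapsto[t:t^2:1-t^3]$. The formula $\sum n_i[t_i]\mapsto\prod t_i^{n_i}$ defines a homomorphism
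\[
\nu\colon\Pic\overline C\to\kb^*,
\]
and intersecting with a general line shows that $\nu(\mathcal O_C(1))=1$. We shall use that the $\kk$-points of a torus are Zariski dense, as $\kk$ is infinite.

\emph{Step 1.} We find a rational del Pezzo surface $Z$, of degree $d$ divisible by $\ell$, which contains $C$ as an anticanonical curve and satisfies
\begin{equation}\label{eq: Z}
\nu(-K_Z|_C)=1,\qquad D\cdot K_Z\in\ell\ZZ\ \text{ for all }D\in\Pic Z.
\end{equation}
For $\ell=3$, take $Z=\PP^2$. For $\ell=5$, choose a general element of norm $1$ in $L$. Its conjugates $a_1,\dots,a_5$ are distinct, and no three of them have product $1$. So they are five points of $C$, no three collinear, and their blow-up is a quartic del Pezzo surface of Picard rank $2$ over~$\kk$. The conic through them meets $C$ transversally in one more point, namely $t=1$. Contract its strict transform. We get a quintic del Pezzo surface $Z$ of Picard rank $1$, and $C$ maps isomorphically onto an anticanonical curve of $Z$. Since $K_Z$ is primitive, $\Pic Z=\ZZ K_Z$. Moreover, $-K_Z|_C$ is the class of $\mathcal O_C(3)\bigl([1]-\sum[a_i]\bigr)$. Thus \eqref{eq: Z} holds.

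\emph{Step 2.} Let $T$ be the norm one torus of the \'etale algebra $L^{d/\ell}$. Over $\kb$ it is the torus $\{b_1\cdots b_d=1\}$. The functions $b_i/b_j$ for $i\ne j$, and $b_I=\prod_{i\in I}b_i$ for non-empty proper subsets $I\subset\{1,\dots,d\}$, are non-constant on it. There are finitely many classes of effective divisors $R$ on $\overline Z$ with $-K_Z\cdot R<d$. So we can choose a point of $T(\kk)$ such that the $b_i$ are distinct and
\begin{equation}\label{eq: general}
b_I\ne\nu(R|_C)\quad\text{for all such $I$ and $R$}.
\end{equation}
The divisor $B=\sum[b_i]$ on $C$ is defined over $\kk$, and consists of Galois orbits of length $\ell$. It has degree $d$ and $\nu(B)=1$, so its class is $-K_Z|_C$. Since $\HH^1(Z,\mathcal O_Z)=0$, it is cut out on $C$ by an anticanonical divisor defined over $\kk$. This divisor and $C$ span a pencil whose base scheme is $B$.

\emph{Step 3.} Let $Y$ be the blow-up of $B$. The pencil becomes a morphism $Y\to\PP^1$, whose fibres are isomorphic to the members of the pencil and have class $-K_Y$. The exceptional curves are sections over $\kb$, which gives (2). They form orbits of length $\ell$, and together with \eqref{eq: Z} this gives (3).

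Suppose that a geometric member of the pencil is a sum $R+R'$ of two non-zero effective divisors. It is not $C$, so $R|_C+R'|_C=B$. Both summands are non-zero, because $C$ is ample. This contradicts \eqref{eq: general}, so all geometric fibres are integral. Finally, the fibre $C$ is nodal, whereas the integral fibres of a quasi-elliptic fibration are cuspidal. Hence the generic fibre is smooth.
\end{proof}

\begin{proposition}\label{prop: Jacobian}
Let $\kk$ be infinite, with a cyclic extension of degree $\ell\in\{3,5\}$. There is a del Pezzo surface $S$ of degree $1$ which is not stably rational, and a dominant rational map $\PP^2\dashrightarrow S$ of degree $\ell^2$. This map is separable if $\Char\kk\ne\ell$.
\end{proposition}
\begin{proof}
Take $Y\to\PP^1$ as in Lemma~\ref{lem: pencil}. Let $Y_\eta$ be its generic fibre over $\kk(t)$, let $E$ be the Jacobian of $Y_\eta$, and let $J\to\PP^1$ be the minimal regular model of $E$. By Lemma~\ref{lem: pencil}(2) and the uniqueness of minimal models, $\overline J\simeq\overline Y$ over $\PP^1$. So $J$ is geometrically rational, its geometric fibres are integral, and their class $F$ is $-K_J$. The zero section $O$ is therefore a $(-1)$-curve. Contracting it gives a surface $S$ with $K_S^2=1$, which is covered by a pencil of geometrically integral anticanonical curves. By the Nakai--Moishezon criterion, $S$ is a del Pezzo surface.

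By Lemma~\ref{lem: pencil}(3), $Y_\eta$ has a divisor $D$ of degree $\ell$. Consider the morphism
\[
Y_\eta\to E,\qquad P\mapsto[\ell P-D].
\]
Over $\kb(t)$ it is multiplication by $\ell$ followed by a translation. So it has degree $\ell^2$, and is separable if $\Char\kk\ne\ell$. Since $Y$ is rational, this is the required parametrization.

The $E$-torsor $Y_\eta$ has a point $P$ over $\kb(t)$. The cocycle $\gamma\mapsto\gamma P-P$ defines a class in $\HH^1(\Gamma_\kk,E(\kb(t)))$. If it were the coboundary of $Q\in E(\kb(t))$, then $P-Q$ would be a $\kk(t)$-point of $Y_\eta$, contrary to Lemma~\ref{lem: pencil}(3). So this class is non-zero.

As the fibres are integral, restriction to the generic fibre identifies the Galois modules $\Pic(\overline J)/\langle O,F\rangle$ and $E(\kb(t))$. The sublattice $\langle O,F\rangle$ is unimodular and Galois-invariant, so this quotient is isomorphic to the direct summand $\langle O,F\rangle^\perp$ of $\Pic\overline J$. Hence $\HH^1(\Gamma_\kk,\Pic\overline J)\ne0$. By Theorem~\ref{thm: Manin}, neither $J$ nor $S$ is stably rational.
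\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: perfect}]
Proposition~\ref{prop: odd dP} gives (3)$\Rightarrow$(1). Clearly (1)$\Rightarrow$(2), and (1)$\Rightarrow$(4) by Theorem~\ref{thm: CZ}.

Suppose that (3) fails. If $\kk$ is not odd, Proposition~\ref{prop: even} provides a separably unirational, hence geometrically rational, surface which is not stably rational. So (2) and (4) fail. If $\kk$ is odd, then by Lemma~\ref{lem: odd} it is infinite and has a cyclic extension of degree $3$ or $5$. By Proposition~\ref{prop: Jacobian}, (2) fails, and so does (4) if $\Char\kk\ne3,5$.
\end{proof}

\section{Fields of invariants of finite groups}\label{sec: invariants}

We now show that the prime $5$ plays no role in Question~\ref{q: Noether}.

\begin{theorem}\label{thm: invariants}
For a perfect field $\kk$ with $\Char\kk\ne3$, the following are equivalent:
\begin{enumerate}
\item $\kk(x,y)^G$ is rational for every finite subgroup $G\subset\Cr_2(\kk)$;
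\item $\kk(x,y)^G$ is stably rational for every subgroup $G\subset\Cr_2(\kk)$ of order $2$ or $3$;
\item $\kk$ has no extension of even degree or of degree $3$.
\end{enumerate}
The implication {\rm(3)}$\Rightarrow${\rm(1)} holds in characteristic $3$ as well.
\end{theorem}

In view of Proposition~\ref{prop: odd dP}, we have to rule out quotients birational to a minimal del Pezzo surface of degree $1$. In characteristic zero this was done by Trepalin \cite{Tre19}. The argument below works in every characteristic, and needs no list of automorphism groups.

\begin{lemma}\label{lem: big}
Let $\kk=\kb$, let $S$ be a del Pezzo surface of degree $1$, and let $g\colon Y\to S$ be a birational morphism of surfaces. If $-K_Y$ is big, then there is a curve $C\in|-K_S|$ such that $g^{-1}(C)$ contains all $g$-exceptional curves and is the support of a divisor in $|-K_Y|$.
\end{lemma}
\begin{proof}
We may assume that $g$ is not an isomorphism. Write $K_Y=g^*K_S+\sum k_EE$, where $E$ runs over the exceptional curves. For a small rational $\varepsilon>0$ there is an effective $\QQ$-divisor $\Theta\sim_\QQ-K_Y+\varepsilon g^*K_S$. Put $\lambda=1-\varepsilon$ and $\Delta=g_*\Theta\sim_\QQ-\lambda K_S$. The divisors $\Theta$ and $g^*\Delta-\sum k_EE$ are equal, because their difference is exceptional and numerically trivial. Hence
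\begin{equation}\label{eq: NF}
\ord_E\Delta\geqslant k_E\quad\text{for every exceptional curve }E.
\end{equation}
In particular, $\mult_P\Delta\geqslant1$ at every point $P\in S$ blown up by $g$.

Recall that the members of the pencil $|-K_S|$ are integral curves of arithmetic genus $1$. Each has at most one singular point, which is a double point and lies on no other member.

Let $P$ be a blown-up point, and $C$ a member through $P$. Write $\Delta=aC+\Delta'$, where $\Delta'$ does not contain $C$. Then $C\cdot\Delta'=\lambda-a\geqslant0$. If $C$ were smooth at $P$, we would get $\mult_P\Delta\leqslant a+(\lambda-a)<1$. So $P$ is the double point of $C$, and
\begin{equation}\label{eq: mult}
\mult_P\Delta'\leqslant(\lambda-a)/2.
\end{equation}
A second blown-up point $P_1\in S$ would be the double point of another member $C_1$. Write $\Delta=aC+a_1C_1+\Delta''$, where $\Delta''$ contains neither curve. Then $C\cdot\Delta''=C_1\cdot\Delta''=\lambda-a-a_1\geqslant0$, and
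\[
2\leqslant\mult_P\Delta+\mult_{P_1}\Delta\leqslant2a+2a_1+(\lambda-a-a_1)\leqslant2\lambda<2,
\]
which is absurd. So every exceptional curve $E$ lies over $P$.

An effective $\QQ$-divisor of multiplicity at most $1$ at a smooth point of a surface defines a canonical pair there. By scaling, $\ord_E\Delta'\leqslant k_E\mult_P\Delta'$. If we had $\ord_EC\leqslant k_E$, then \eqref{eq: mult} would give
\[
\ord_E\Delta\leqslant\Bigl(a+\frac{\lambda-a}2\Bigr)k_E<k_E,
\]
contrary to \eqref{eq: NF}. Thus $\ord_EC>k_E$ for all $E$, and $g^*C-\sum k_EE$ is the required divisor.
\end{proof}

\begin{proposition}\label{prop: no dP1}
Let $X$ be a del Pezzo surface, $G\subset\Aut(X)$ a non-trivial finite group, and $\mu\colon Y\to W$ the minimal resolution of the normal surface $W=X/G$. Then $Y$ has no birational morphism to a del Pezzo surface of degree $1$.
\end{proposition}
\begin{proof}
We may assume that $\kk=\kb$. Being a finite quotient of a smooth surface, $W$ is $\QQ$-factorial. The quotient map $f\colon X\to W$ is separable, so $-f^*K_W$ is the sum of $-K_X$ and an effective divisor. Hence $-K_W$ is big. Since the resolution is minimal, $K_Y\cdot R\geqslant0$ for every $\mu$-exceptional curve $R$. By the negativity lemma, $-K_Y$ is the sum of $-\mu^*K_W$ and an effective $\QQ$-divisor. So $-K_Y$ is big.

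Suppose that $g\colon Y\to S$ is a birational morphism to a del Pezzo surface of degree $1$, and take $C$ as in Lemma~\ref{lem: big}. A curve $R\subset Y$ which is not contained in $g^{-1}(C)$ meets it, because $C$ is ample. Thus $K_Y\cdot R<0$, and $R$ is not $\mu$-exceptional.

Let $m$ be the number of $g$-exceptional curves, so that $\rk\Pic Y=9+m$. We have shown that the $\mu$-exceptional curves are among the $m+1$ components of $g^{-1}(C)$. Not all of these components are contracted by $\mu$, as $(g^*C)^2>0$. Therefore
\[
9\geqslant\rk\Pic X\geqslant\rk\Pic(X)^G\geqslant\rk\Pic W\geqslant(9+m)-m=9.
\]
So $X$ has degree $1$, and $G$ acts trivially on $\Pic X$. Then $G$ preserves every $(-1)$-curve, and descends to a group of automorphisms of $\PP^2$ fixing eight points in general position. Such a group is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: invariants}]
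Clearly (1)$\Rightarrow$(2). Assume (2). By Proposition~\ref{prop: even}, $\kk$ is odd. As $\Char\kk\ne3$, it contains a primitive cube root of unity. A cubic extension of $\kk$ would be cyclic by Lemma~\ref{lem: odd}, and Kummer theory would provide a non-cube in $\kk$. Proposition~\ref{prop: cubic} forbids this, so (3) holds.

Assume (3), in any characteristic, and let $G\subset\Cr_2(\kk)$ be finite and non-trivial. By Theorem~\ref{thm: CZ}, $\kk(x,y)^G$ is the function field of a geometrically rational surface. By Theorem~\ref{thm: MMP}, $G$ acts on a model $X$ of $\kk(x,y)$ which is a del Pezzo surface or a conic bundle. In the first case, the minimal resolution of $X/G$ is rational by Propositions~\ref{prop: odd dP} and~\ref{prop: no dP1}.

In the second case, let $B$ be the base and $G_0$ the kernel of the action of $G$ on $B$. The quotient of the generic fibre by $G_0$ is a smooth conic over $\kk(B)$, since over an algebraic closure it becomes $\PP^1/G_0\simeq\PP^1$. The group $G/G_0$ acts on this conic semilinearly, and acts faithfully on $\kk(B)$. By Galois descent, $\kk(x,y)^G$ is the function field of a smooth conic over $\kk(B)^G$. It is rational by Proposition~\ref{prop: odd conic}.
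\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\Char\kk>0$, use Proposition~\ref{prop: char p}. Let $\Char\kk=0$. By Section~\ref{subsec: fields}, part (1) is the equivalence (3)$\Leftrightarrow$(4) of Theorem~\ref{thm: perfect}. Part (2) is contained in Theorem~\ref{thm: invariants}. The last three rows of the table come from Propositions~\ref{prop: even}, \ref{prop: cubic} and~\ref{prop: Jacobian}, whose hypotheses were checked in the proofs of these two theorems. The extension in the last row is not Galois by part (2).
\end{proof}

\begin{remark}
The validity of L\"uroth's theorem in two variables can be lost under a finite extension of the ground field. The group $\Gamma=\mathbb F_{3^6}\rtimes\Cyc_7$, with $\Cyc_7\subset\mathbb F_{3^6}^*$, has abelianization $\Cyc_7$. Realize it as a Galois group over some field $\kk_0$ of characteristic zero. Let $\kk$ be the fixed field of a minimal closed subgroup of $\Gamma_{\kk_0}$ surjecting onto $\Gamma$. The kernel of $\Gamma_\kk\to\Gamma$ lies in the Frattini subgroup. So only the primes $3$ and $7$ divide the order of $\Gamma_\kk$, and its only quotient of prime order is $\Cyc_7$. By Lemma~\ref{lem: odd}, $\kk$ satisfies the condition in part (1) of the Main Theorem. Its cyclic extension of degree $7$ has a cubic extension, and therefore does not.
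\end{remark}

\end{document}
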